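\documentclass{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\Int}{Int}

\title{\textbf{Cellular Stratified Spaces and\\ the Tietze Extension Theorem}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Tamaki's main theorem on cellular stratified spaces embeds the classifying space of the face category of a cylindrically normal space $X$ in $X$ and, when $X$ is polyhedral, deforms $X$ onto the image. We give a short proof, for stellar as well as ordinary cells, in which Tietze's extension theorem replaces piecewise linear topology.

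The printed statement needs two corrections. The parameter spaces must be compact, and naturality for arbitrary strict morphisms holds only up to homotopy. We prove the theorem for every space for which Tamaki's map is an embedding, and show by examples that both corrections are unavoidable.
\end{abstract}

\tableofcontents

\section{Introduction}

A regular cell complex can be rebuilt from its face poset. In \cite{T}, Tamaki extended this principle to spaces whose cells may lack part of their boundary, may be merely star-shaped, and may be attached by maps with fibers of positive dimension. The poset is then replaced by a topological category $C(X)$, the face category. Our purpose is to give an elementary proof of his comparison between $X$ and the classifying space $BC(X)$.

\subsection{Classifying Spaces as Deformation Retracts}

Three special cases have their own proofs in the literature.

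\begin{example}
A union of open cells of a regular cell complex deforms onto the order complex of its face poset: one shrinks the barycentric coordinates of the missing cells to zero. This gives the models of arrangement complements in \cite{S,BZ}. Delucchi and Pagaria prove a version for acyclic categories in the appendix of \cite{DP}. The argument is short, but it needs an ambient complex that is already known to be a classifying space.
\end{example}

\begin{example}
Furuse, Mukouyama, and Tamaki \cite[Theorem 2.50]{FMT} treat totally normal spaces, whose face categories are discrete. They deform one cell at a time. The step from the boundary of a cell to the cell is a simplicial lemma that originates in \cite{BGRT} and takes up Appendix A of \cite{FMT}.
\end{example}

\begin{example}
Tamaki and Tanaka \cite{TT} study complexes whose cells are closed cones. They show that these are equivalent to acyclic categories with compact Hausdorff morphism spaces and finitely many objects below each object. No deformation is needed in that setting.
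\end{example}

The only treatment of the general case that we know is \cite{T}. It makes the following assertions about a CW cylindrically normal stellar stratified space $X$ (Theorems 5.16 and 5.18, announced as Theorems 1.7 and 1.8).
\begin{itemize}
\item A certain map $i_X:BC(X)\to X$ is an embedding, and is a homeomorphism if all cells are closed.
\item If $X$ is polyhedral, the image of $i_X$ is a strong deformation retract of $X$.
\item The embedding and the deformation are natural for strict morphisms.
\end{itemize}
The deformation is built there from PL homotopies. These are transferred to the boundary of the next cell by a PL extension lemma, and then extended over the cell by the lemma of \cite{FMT}.

\subsection{Statements of Results}

Taken literally, these assertions are false. If the morphism spaces of $C(X)$, called parameter spaces, are not compact, a polyhedral space need not even be homotopy equivalent to $BC(X)$ (Example \ref{ex:homotopy}). Naturality already fails for intervals (Examples \ref{ex:reparam} and \ref{ex:inclusion}). We prove the following corrected statements.

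\begin{theorem}[Theorem \ref{thm:embedding}]
Let $X$ be a CW cylindrically normal stellar stratified space. The map $i_X$ is an embedding if and only if all parameter spaces are compact, and then its image is closed. If all cells are closed, $i_X$ is a homeomorphism.
\end{theorem}

\begin{theorem}[Theorem \ref{thm:deformation}]
If $X$ is polyhedral and $i_X$ is an embedding, the image of $i_X$ is a strong deformation retract of $X$.
\end{theorem}

Thus no space for which the original conclusions hold is left out. In fact more spaces are covered, since we never use the requirement in \cite{T} that the structure maps be PL.

For naturality, call a morphism \emph{radial} if it commutes with scaling over the image of $i_X$. Call it \emph{rigid} if it is, on each cell, an isomorphism of both the radial and the polyhedral structure (Definition \ref{def:morphism}).

\begin{theorem}[Theorem \ref{thm:natural} and Proposition \ref{prop:homotopy}]
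The map $i_X$ is natural exactly for the radial morphisms. The deformation is natural for rigid morphisms. When parameter spaces are compact, the embedding and the retraction are natural up to homotopy for all morphisms.
\end{theorem}

The proof of the deformation theorem rests on two observations. First, homotopies of lower cells pass to the boundary of the next cell automatically, because characteristic maps are quotient maps (Lemma \ref{lem:boundary}). So there is no need to keep them PL. Second, a map into a star-shaped set that is defined near a closed subset becomes global when multiplied by a cutoff function. Doing this twice extends the deformation over the cell (Lemma \ref{lem:cone}). Apart from elementary point-set topology and barycentric coordinates, we use only the two classical facts stated in \S\ref{sec:tools}. No lemma of \cite{T} or \cite{FMT} is used.

\subsection{Organization}

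\begin{itemize}
\item Definitions and tools are collected in \S\ref{sec:cells}.
\item The embedding and the deformation are constructed in \S\ref{sec:main}.
\item Naturality is proved in \S\ref{sec:natural}.
\item The counterexamples are in \S\ref{sec:examples}. The proofs do not depend on them.
\end{itemize}

\subsection{Acknowledgments}

The map $i_X$, the identity (\ref{eq:preimage}), and the plan of building compatible deformations cell by cell come from \cite{FMT,T}. Compactness of the parameter spaces is also assumed in \cite{TT}. Lemma \ref{lem:extension} is an explicit case of the classical theorem that finite-dimensional locally contractible metric spaces are absolute neighborhood extensors. The cutoff argument is the usual proof that contractible ones are absolute extensors; see \cite{Hu} for both. Strings of arrows and numbers as in (\ref{eq:string}) appear in \cite{V}, and the coning in Proposition \ref{prop:homotopy} is Alexander's trick.

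\section{Stratifications and Cells}\label{sec:cells}

\subsection{Cylindrical Structures}

Write $I=[0,1]$, and let $D^N$ be the closed unit disk in $\R^N$. An \emph{aster} is a nonempty set $D\subset D^N$ with $sD\subset D$ for all $s\in I$. Put $\partial D=D\cap S^{N-1}$ and $\Int D=D\setminus\partial D$. For $L\subset S^{N-1}$ put
\[
0*L=\{0\}\cup\{sx\mid s\in I,\ x\in L\}.
\]

\begin{definition}\label{def:space}
A \emph{CW cylindrically normal stellar stratified space} is a space $X$ with the following data:
\begin{itemize}
\item a partition into \emph{cells} $e_\lambda$, indexed by a poset, with $\overline{e_\lambda}=\bigcup_{\mu\le\lambda}e_\mu$;
\item asters $D_\lambda$ and quotient maps $\varphi_\lambda:D_\lambda\to\overline{e_\lambda}$ that restrict to homeomorphisms $\Int D_\lambda\to e_\lambda$;
\item \emph{parameter spaces} $P_{\mu,\lambda}$ for $\mu<\lambda$, and continuous maps
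\[
P_{\mu,\lambda}\times P_{\nu,\mu}\to P_{\nu,\lambda},\qquad P_{\mu,\lambda}\times D_\mu\to\partial D_\lambda,
\]
written $(p,q)\mapsto pq$ and $(p,y)\mapsto py$.
\end{itemize}
We let $P_{\lambda,\lambda}=\{1\}$ act as the identity, and require the following.
\begin{enumerate}
\item[(C1)] Each $\lambda$ has finitely many predecessors, and $X$ has the weak topology defined by the sets $\overline{e_\lambda}$.
\item[(C2)] The products are associative, $(pq)y=p(qy)$, and $\varphi_\lambda(py)=\varphi_\mu(y)$.
\item[(C3)] The maps $P_{\mu,\lambda}\times\Int D_\mu\to\partial D_\lambda$, for $\mu<\lambda$, are embeddings whose images cover $\partial D_\lambda$.
\end{enumerate}
A cell is \emph{closed} if $D_\lambda$ is compact and equals $0*\partial D_\lambda$, as when $D_\lambda=D^N$.

We call $X$ \emph{polyhedral} if each closure $\overline{D_\lambda}$ is identified, by a given homeomorphism, with a finite Euclidean polyhedral complex $F_\lambda$ in which $D_\lambda$ and $\partial D_\lambda$ are unions of open faces.
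\end{definition}

\begin{remark}
Definitions 4.1 and 4.7 of \cite{T} ask for more: conditions on dimensions, stratifications of the parameter spaces and, in the polyhedral case, PL structure maps. Omitting these only enlarges the class of spaces. The space is called \emph{cellular} if each $D_\lambda$ contains the open disk.
\end{remark}

From now on $X$ is as in Definition \ref{def:space}. Induction on $\lambda$ is legitimate by (C1), which also makes $\coprod_\lambda D_\lambda\to X$ a quotient map.

\begin{lemma}\label{lem:basic}
\begin{enumerate}
\item Each $x\in D_\lambda$ has a unique \emph{normal form} $x=py$, with $\mu\le\lambda$, $p\in P_{\mu,\lambda}$ and $y\in\Int D_\mu$. The point $\varphi_\lambda(x)$ determines $\mu$ and $y$.
\item If $S\subset\Int D_\mu$ is closed in $D_\mu$, then $\varphi_\mu(S)$ is closed in $X$.
\item The map $p\mapsto p0$ embeds $P_{\mu,\lambda}$ in $D_\lambda$ as a closed subset.
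\end{enumerate}
\end{lemma}

\begin{proof}
A normal form exists by (C3). The equation $\varphi_\lambda(x)=\varphi_\mu(y)\in e_\mu$ determines $\mu$ and $y$, and (C3) then determines $p$. In (2) we have $\varphi_\mu^{-1}\varphi_\mu(S)=S$, so $\varphi_\mu(S)$ is closed in $\overline{e_\mu}$. In (3) the image is $\varphi_\lambda^{-1}(\varphi_\mu(0))$, which is closed by (2).
\end{proof}

\subsection{Two Classical Facts}\label{sec:tools}

\begin{itemize}
\item If $q$ is a quotient map, so is $q\times 1_I$ \cite{W}.
\item (Tietze's theorem, in Hausdorff's form \cite{Hau}; see also \cite{Hus}.) Let $B$ be a nonempty closed subset of a metric space $(Z,d)$. A continuous function $a:B\to I$ has a continuous extension $Z\to I$, given outside $B$ by
\begin{equation}\label{eq:tietze}
z\longmapsto\inf_{b\in B}\Bigl(a(b)+\frac{d(z,b)}{d(z,B)}-1\Bigr).
\end{equation}
\end{itemize}
The explicit formula matters only for naturality.

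\section{Face Categories and Their Classifying Spaces}\label{sec:main}

\subsection{The Embedding}

The \emph{face category} $C(X)$ has the indices $\lambda$ as objects and the $P_{\mu,\lambda}$ as morphism spaces. A \emph{weighted chain} $m$ is a sequence
\[
\lambda_0\xrightarrow{p_1}\lambda_1\longrightarrow\cdots\xrightarrow{p_k}\lambda_k
\]
together with weights $(t_0,\dots,t_k)\in\Delta^k$. The classifying space $BC(X)$ is the quotient of the space of weighted chains by two moves. One deletes a vertex of weight zero, composing the arrows at it if there are two. The other contracts an identity arrow and adds the weights of its ends. Every class $[m]$ has a \emph{reduced} representative, with positive weights and no identity arrows.

\begin{definition}
Define $z(m)\in D_{\lambda_k}$ recursively. If $t_k=1$, put $z(m)=0$. Otherwise put
\begin{equation}\label{eq:recursion}
z(m)=(1-t_k)\,p_kz(m'),
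\end{equation}
where $m'$ is $m$ with its last vertex removed and its weights rescaled to have sum $1$. Set
\[
i_X[m]=\varphi_{\lambda_k}(z(m)).
\]
\end{definition}

The map $z$ is continuous by induction on $k$, since $|z(m)|\le1-t_k$. To see that $i_X$ is well defined, put $T_j=t_0+\dots+t_j$ and $s_j=T_{j-1}/T_j$, with $0/0=0$. Then
\begin{equation}\label{eq:string}
z(m)=s_kp_k\cdots s_2p_2s_1p_10,
\end{equation}
where the operations are applied from right to left. We check the moves.
\begin{itemize}
\item Let $t_j=0$ with $j<k$. If $T_j=0$, then $s_{j+1}=0$, which erases everything to its right. Otherwise $s_j=1$, and $p_{j+1}$ composes with $p_j$. In both cases deleting the vertex preserves $z$.
\item If $t_k=0$, then $z(m)=p_kz(m')$, which has the same image in $X$ as $z(m')$.
\item If $p_j=1$ with $j>1$, then $s_jp_js_{j-1}=T_{j-2}/T_j$ is the scalar belonging to the contracted chain. If $p_1=1$, then $s_1p_10=0$.
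\end{itemize}
So $i_X:BC(X)\to X$ is well defined and continuous. It is the map of \cite[Definition 5.17]{T}.

Let $M_\lambda$ be the space of weighted chains that end at $\lambda$ and have no identity arrows, and put $K_\lambda=z(M_\lambda)$. By (\ref{eq:recursion}),
\begin{equation}\label{eq:core}
K_\lambda=0*L_\lambda,\qquad\text{where}\quad L_\lambda=\bigcup_{\mu<\lambda}P_{\mu,\lambda}K_\mu\subset\partial D_\lambda .
\end{equation}
If the parameter spaces are compact, so are $M_\lambda$, $K_\lambda$ and $L_\lambda$, by (C1).

\begin{theorem}\label{thm:embedding}
The map $i_X$ is injective, and the preimage of its image under $\varphi_\lambda$ is $K_\lambda$. It is a closed embedding if all parameter spaces are compact, and is not an embedding otherwise. If all cells are closed, it is a homeomorphism.
\end{theorem}

\begin{proof}
If $m$ is reduced, then $|z(m)|=1-t_k<1$. So $i_X[m]$ determines $\lambda_k$, $z(m)$ and $t_k$. If $t_k=1$, then $k=0$. Otherwise $p_kz(m')$ is the normal form of $z(m)/|z(m)|$, which determines $p_k$ and $i_X[m']$. By induction we recover $m$, so $i_X$ is injective.

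For every $S\subset BC(X)$ we have
\begin{equation}\label{eq:preimage}
\varphi_\lambda^{-1}(i_X(S))=z\bigl(\{m\in M_\lambda\mid[m]\in S\}\bigr).
\end{equation}
The inclusion $\supset$ holds by definition. Conversely, if $\varphi_\lambda(x)=i_X[m]$ with $m$ reduced, the normal form of $x$ is $pz(m)$ for some $p$. If $p\ne1$, append $p$ to $m$ and give the new vertex weight zero. This yields a chain in $M_\lambda$ of class $[m]$ which $z$ sends to $x$.

Taking $S=BC(X)$ gives the assertion about $K_\lambda$. If the parameter spaces are compact and $S$ is closed, the right side of (\ref{eq:preimage}) is compact for all $\lambda$. Hence $i_X(S)$ is closed, and $i_X$ is a closed embedding.

If all cells are closed, the parameter spaces are compact by Lemma \ref{lem:basic}(3). Moreover $K_\lambda=D_\lambda$ by (\ref{eq:core}), (C3) and induction, so $i_X$ is onto.

Finally, suppose that $P_{\mu,\lambda}$ is not compact. It is metrizable, so it has a continuous real function $\rho$ and points $q_n$ with $\rho(q_n)\ge n$. Assign to a weighted chain the number $tt'\rho(q)$, where $t$ and $t'$ are the total weights of $\mu$ and $\lambda$, and $q$ is the composite arrow between them. Assign $0$ if either object is absent. This respects both moves, so it defines a continuous function on $BC(X)$. The function vanishes at the vertex $[\lambda]$ and is at least $1-\frac1n$ at $a_n=[q_n;\frac1n,1-\frac1n]$. Thus $a_n\not\to[\lambda]$, although
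\[
i_X(a_n)=\varphi_\lambda(\tfrac1nq_n0)\longrightarrow\varphi_\lambda(0)=i_X[\lambda].\qedhere
\]
\end{proof}

\subsection{The Deformation Retraction}

\begin{theorem}\label{thm:deformation}
Let $X$ be polyhedral, and suppose that $i_X$ is an embedding or, equivalently, that all parameter spaces are compact. Then there is a strong deformation retraction $H_X$ of $X$ onto the image of $i_X$.
\end{theorem}

We need three lemmas. The first one transports homotopies from lower cells to $\partial D_\lambda$.

\begin{lemma}\label{lem:boundary}
If the parameter spaces are compact, then $\coprod_{\mu<\lambda}P_{\mu,\lambda}\times D_\mu\to\partial D_\lambda$ is a quotient map.
\end{lemma}

\begin{proof}
Let $S\subset\partial D_\lambda$ have closed preimage, and let $x_n\in S$ converge to $x\in\partial D_\lambda$. After passing to a subsequence, the normal forms $x_n=p_ny_n$ all involve the same $\mu$, and $p_n$ converges to some $p$. If a subsequence of $(y_n)$ converges to $y\in D_\mu$, then $(p,y)$ lies in the preimage of $S$, so $x=py\in S$.

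Otherwise each tail $\{y_n\mid n\ge N\}$ is closed in $D_\mu$, and its image is closed in $X$ by Lemma \ref{lem:basic}(2). Since $\varphi_\mu(y_n)=\varphi_\lambda(x_n)\to\varphi_\lambda(x)$, all these images contain $\varphi_\lambda(x)$. As $\varphi_\mu$ is injective on $\Int D_\mu$, the sequence $(y_n)$ has a constant subsequence, a contradiction.
\end{proof}

Let $F$ be a finite Euclidean polyhedral complex, $V$ its poset of nonempty faces, and $\hat v$ the mean of the vertices of $v\in V$. By barycentric subdivision, each $x\in F$ is uniquely a convex combination $\sum_v\tau_v(x)\hat v$ whose support $\{v\mid\tau_v(x)>0\}$ is a chain. The functions $\tau_v$ are continuous, and $x$ lies in the relative interior of the largest face in its support.

\begin{lemma}\label{lem:extension}
Let $Y$ be a union of open faces of $F$, let $B$ be a closed subset of a metric space $Z$, and let $g:B\to Y$ be continuous. Then there are a continuous function $u:Z\to I$ with $u|_B=1$ and a continuous extension $\tilde g:\{u>0\}\to Y$ of $g$.
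\end{lemma}

\begin{proof}
If $B$ is empty, take $u=0$. Otherwise extend each $\tau_v\circ g$ to $a_v:Z\to I$ by (\ref{eq:tietze}). We correct the support twice. First put
\[
b_v=\max\Bigl(0,\ a_v-\sum_{w\text{ incomparable with }v}a_w\Bigr).
\]
Then $b_v=a_v$ on $B$. The support of $(b_v)$ is a chain at every point, since incomparable $v,w$ in it would give $a_v>a_w>a_v$.

Next let $W\subset V$ be the set of faces that make up $Y$. Put $c_v(x)=b_v(x)$ if $v\in W$ or $x\in B$, and otherwise put
\[
c_v(x)=\min\Bigl(b_v(x),\ \frac1{d(x,B)}\sum_{w\in W,\ w>v}b_w(x)\Bigr).
\]
Continuity needs checking only for $v\notin W$, at a point $x\in B$. If $b_v(x)=0$, it follows from $0\le c_v\le b_v$. If $b_v(x)>0$, then $g(x)\in Y$ provides $w\in W$ with $w>v$ and $b_w(x)>0$, so $c_v=b_v$ near $x$.

The support of $(c_v)$ is a chain, and each of its elements outside $W$ lies below one of its elements in $W$. So it is empty or has its maximum in $W$. With $\sigma=\sum_vc_v$, take $u=\min(1,\sigma)$ and $\tilde g=\sigma^{-1}\sum_vc_v\hat v$.
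\end{proof}

\begin{lemma}\label{lem:cone}
Let $D$ be an aster whose closure is identified with $F$, so that $D$ and $\partial D$ are unions of open faces. Every strong deformation retraction $h$ of $\partial D$ onto a compact subset $L$ extends to a strong deformation retraction $H$ of $D$ onto $K=0*L$.
\end{lemma}

\begin{proof}
The sets $\partial D$ and $K$ are closed in $D$ and meet in $L$. Give $D$ the metric $\sum_v|\tau_v(x)-\tau_v(x')|$, and give $D\times I$ the sum metric.

Apply Lemma \ref{lem:extension} with $Z=D\setminus\{0\}$ to
\[
g:(\partial D\cup K)\setminus\{0\}\longrightarrow\partial D,\qquad g(x)=x/|x|,
\]
obtaining $u$ and $\tilde g$. Define $r:D\to K$ by
\[
r(x)=u(x)\,|x|\,h(\tilde g(x),1)
\]
where $x\ne0$ and $u(x)>0$, and by $r(x)=0$ elsewhere. It is continuous because $|r(x)|=u(x)|x|$ for $x\neq0$. It fixes $K$ and agrees with $h(-,1)$ on $\partial D$.

The formulas
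\[
G(x,0)=x,\qquad G(x,1)=r(x),\qquad G|_{\partial D\times I}=h,\qquad G(x,t)=x\ \ (x\in K)
\]
therefore define a continuous map to $D$ from the closed subset $D\times\{0,1\}\cup(\partial D\cup K)\times I$ of $D\times I$. Apply Lemma \ref{lem:extension} to $G$, obtaining $u'$ and $\tilde G$. Put $H=u'\tilde G$ where $u'>0$, and $H=0$ elsewhere. Then $H$ extends $G$. It is continuous because $D$ is bounded, and it takes values in $D$ because $D$ is an aster.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:deformation}]
By induction on $\lambda$ we construct strong deformation retractions $H_\lambda$ of $D_\lambda$ onto $K_\lambda$ such that
\begin{equation}\label{eq:compatible}
H_\lambda(py,t)=pH_\mu(y,t)\qquad(p\in P_{\mu,\lambda},\ y\in D_\mu).
\end{equation}
Define $h:\partial D_\lambda\times I\to\partial D_\lambda$ on normal forms by $h(py,t)=pH_\mu(y,t)$. The same formula then holds for every $y\in D_\mu$. Indeed, if $y=qy'$ is a normal form with $y'\in\Int D_\nu$, both sides equal $pqH_\nu(y',t)$.

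The product of the map in Lemma \ref{lem:boundary} with $1_I$ is a quotient map, so $h$ is continuous. By (\ref{eq:core}), $h$ is a strong deformation retraction of $\partial D_\lambda$ onto $L_\lambda$. Let $H_\lambda$ be its extension given by Lemma \ref{lem:cone}. This includes the initial case $\partial D_\lambda=\emptyset$.

Now put $H_X(\varphi_\lambda(x),t)=\varphi_\lambda(H_\lambda(x,t))$. For a normal form $x=py$ the right side is $\varphi_\mu(H_\mu(y,t))$, so $H_X$ is well defined by Lemma \ref{lem:basic}(1). It is continuous because $\coprod_\lambda D_\lambda\times I\to X\times I$ is a quotient map. It is a strong deformation retraction onto $\bigcup_\lambda\varphi_\lambda(K_\lambda)=i_X(BC(X))$.
\end{proof}

\section{Naturality}\label{sec:natural}

\begin{definition}\label{def:morphism}
A \emph{morphism} $f:X\to Y$ consists of a continuous map, a map of posets $\lambda\mapsto f\lambda$ with $f(e_\lambda)\subset e_{f\lambda}$, and continuous maps $f_\lambda:D_\lambda\to D_{f\lambda}$ and $f:P_{\mu,\lambda}\to P_{f\mu,f\lambda}$ such that
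\[
\varphi_{f\lambda}f_\lambda=f\varphi_\lambda,\qquad f_\lambda(py)=f(p)f_\mu(y).
\]
It is called
\begin{itemize}
\item \emph{strict}, as in \cite{T}, if $f(e_\lambda)=e_{f\lambda}$ and $f_\lambda(0)=0$ for all $\lambda$;
\item \emph{radial} if $f_\lambda(sx)=sf_\lambda(x)$ for all $\lambda$, $x\in K_\lambda$ and $s\in I$;
\item \emph{rigid}, for polyhedral $X$ and $Y$, if each $f_\lambda$ is a bijection that preserves norms, commutes with multiplication by each $s\in I$, and extends to a homeomorphism $F_\lambda\to F_{f\lambda}$ taking faces affinely onto faces.
\end{itemize}
\end{definition}

Inclusions of closed unions of cells are rigid. So are the elements of a group that acts on $X$ through orthogonal maps of the domains respecting the complexes $F_\lambda$.

Uniqueness of the normal form of $f_\lambda(pq0)$ gives $f(pq)=f(p)f(q)$. Hence a morphism induces a map $BC(f):[m]\mapsto[fm]$, where $fm$ is the image chain with the same weights.

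\begin{theorem}\label{thm:natural}
A morphism $f:X\to Y$ satisfies $f\circ i_X=i_Y\circ BC(f)$ if and only if it is radial. If $X$ and $Y$ are as in Theorem \ref{thm:deformation} and $f$ is rigid, then $f\circ H_X=H_Y\circ(f\times1_I)$.
\end{theorem}

\begin{proof}
If $f$ is radial, (\ref{eq:recursion}) gives $f_\lambda z(m)=z(fm)$ for $m\in M_\lambda$, which implies the first equation. Conversely, that equation gives $f_\lambda z(m)=z(fm)$ when $t_k>0$, since both points are interior, and then for all $m\in M_\lambda$ by continuity. Replacing the weights $t$ by $st+(1-s)(0,\dots,0,1)$ multiplies both $z(m)$ and $z(fm)$ by $s$. So $f$ is radial.

Let $f$ be rigid, and suppose inductively that $f_\mu$ conjugates $H_\mu$ to $H_{f\mu}$ for all $\mu<\lambda$. By (\ref{eq:compatible}), $f_\lambda$ conjugates the homotopy of $\partial D_\lambda$ to that of $\partial D_{f\lambda}$. The construction in Lemmas \ref{lem:extension} and \ref{lem:cone} involves no choices. It uses only this homotopy, the norm, scaling, the face poset and the barycentric coordinates, and $f_\lambda$ preserves all of them. So $f_\lambda$ conjugates $H_\lambda$ to $H_{f\lambda}$.
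\end{proof}

\begin{proposition}\label{prop:homotopy}
If $X$ has compact parameter spaces, then $f\circ i_X\simeq i_Y\circ BC(f)$ for every morphism $f:X\to Y$. Consequently, for spaces as in Theorem \ref{thm:deformation}, the retractions onto the classifying spaces commute with $f$ up to homotopy.
\end{proposition}

\begin{proof}
We construct maps $G_\lambda:K_\lambda\times I\to D_{f\lambda}$ inductively, subject to
\[
G_\lambda(py,t)=f(p)G_\mu(y,t),\qquad G_\lambda(x,0)=f_\lambda(x),\qquad G_\lambda(sx,1)=sG_\lambda(x,1).
\]
The first equation defines $G_\lambda$ on $L_\lambda\times I$ by normal forms, as in the proof of Theorem \ref{thm:deformation}. It is continuous there because $\coprod_{\mu<\lambda}P_{\mu,\lambda}\times K_\mu\times I$ is compact. The other two equations extend it over $K_\lambda\times\{0,1\}$. Now $K_\lambda\times I$ is the cone on $L_\lambda\times I\cup K_\lambda\times\{0,1\}$ with vertex $(0,\frac12)$. Send the vertex to $0$ and extend linearly along the segments of the cone.

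The image of $i_X$ is closed, so $\coprod_\lambda K_\lambda\to i_X(BC(X))$ is a quotient map. The $G_\lambda$ therefore descend to a homotopy $BC(X)\times I\to Y$. It begins at $f\circ i_X$. It ends at $i_Y\circ BC(f)$, since $G_\lambda(z(m),1)=z(fm)$ by (\ref{eq:recursion}). The last assertion follows because the retractions are homotopy inverses of $i_X$ and $i_Y$.
\end{proof}

\section{Examples}\label{sec:examples}

All spaces in this section are cellular, and they are polyhedral in the full sense of \cite[Definition 4.7]{T}. As in \cite[Appendix B.3]{T}, being PL is a local condition.

\subsection{Noncompact Parameter Spaces}

\begin{example}
Identify $D^2$ with a triangle, let $A$ be an open edge, and put $X=(\Int D^2\cup A)/A$. There are two cells. The parameter space is $A$, and the structure map is its inclusion, which is PL. By Theorem \ref{thm:embedding}, $i_X$ is not an embedding. Its image $(0*A)/A$ omits the two bounding open radii of the sector. It is therefore not closed, and so it is not a retract of the Hausdorff space $X$.
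\end{example}

The next example shows that no other map can repair the statement.

\begin{example}\label{ex:homotopy}
Fix a PL homeomorphism $[0,\infty)\cong[0,1)$. It identifies
\[
D_1=[0,\infty)\qquad\text{and}\qquad D_3=\{(x,y,w)\in[0,\infty)^3\mid(x,y)\ne(0,0)\}
\]
with unions of open faces of an interval and of a cube, which we regard as disks. The boundary $\partial D_3$ consists of the open floor $\{w=0,\ x,y>0\}$ and two disjoint walls, $W_1=\{y=0\}$ and $W_2=\{x=0\}$. Attach $D_3$ to $D_1$ by
\[
\psi:\partial D_3\to D_1,\qquad\psi(x,y,w)=\min(x,y).
\]
The resulting Hausdorff space $X$ has one cell in each of the dimensions $0$, $1$ and $3$. The map $D_3\to X$ is a quotient map, because $\psi$ has the section $s\mapsto(s+1,s,0)$.

Let $P_{0,1}$ be a point, $P_{0,3}=W_1\sqcup W_2$, and $P_{1,3}=\R$. The first two act by inclusion. For the third, choose an increasing PL homeomorphism $\epsilon:\R\to(0,\infty)$, and let $p\in\R$ send $s\in D_1$ to
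\[
b(p,s)=\bigl(s+\max(\theta,0),\ s+\max(-\theta,0),\ 0\bigr),
\]
where
\[
\theta=\epsilon(p)-\sum_{n\ge0}\min\bigl(s,\max(0,-p-n)\bigr).
\]
The sum is locally finite, so $b$ is PL, and $\psi b(p,s)=s$. For fixed $s>0$, the map $p\mapsto\theta$ is an increasing homeomorphism of $\R$. Hence $b$ maps $\R\times(0,\infty)$ homeomorphically onto the open floor. For $s=0$ it parametrizes the bottom edge of $W_1$, and this defines the composition $P_{1,3}\times P_{0,1}\to P_{0,3}$. With the stratifications by faces, these data make $X$ polyhedral.

Shrinking $w$ to zero deforms $X$ onto $D_1$, so $X$ is contractible. On the other hand, no arrow in $W_2$ is a composite of two nonidentity arrows. So there is a map $BC(X)\to\Delta^1/\partial\Delta^1$ that projects $W_2\times\Delta^1$ onto the circle and sends everything else to the base point. An edge from $W_1$ and an edge from $W_2$ form a loop on which this map has degree $\pm1$. Thus $BC(X)$ is not homotopy equivalent to $X$.
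\end{example}

\subsection{Strict Morphisms}

These three examples explain the conditions on scaling, bijectivity and faces in the definition of a rigid morphism.

\begin{example}\label{ex:reparam}
Let $X=[-1,1]$ with its three cells, and let $f\ne1_X$ be a PL homeomorphism fixing $-1$, $0$ and $1$. Then $f$ is strict and $BC(f)$ is the identity. So no homeomorphism $BC(X)\to X$ is natural for $f$.
\end{example}

\begin{example}\label{ex:inclusion}
The inclusion $(-1,1)\subset[-1,1]$ is strict and radial. The deformation of $[-1,1]$ must be stationary, since the embedding is onto. Naturality would make the deformation of $(-1,1)$ stationary too, although its classifying space is a point.
\end{example}

\begin{example}
Identify $D^2$ radially with a polygon having $v$ as a vertex, and let $X=\Int D^2\cup\{v\}$. The image of $i_X$ is the radius through $v$. The cone on a PL homeomorphism of the boundary polygon that fixes $v$ is a strict automorphism of $X$, and it preserves norms and scaling.

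Suppose that a strong deformation retraction $H$ onto this radius commutes with all these automorphisms, and let $x$ lie off the radius. Then $H(x,t)$ is fixed by each of them that fixes $x$, so it lies on the radius through $x$ or on the one through $v$. The path $H(x,-)$ must therefore pass through $0$. Letting $x\to v$ contradicts the continuity of $H$ along $\{v\}\times I$.
\end{example}

\end{document}
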